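\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prb}{Problem}
\newcommand{\ff}{\mathcal F}
\newcommand{\dd}{\mathcal D}
\newcommand{\uu}{\mathcal U}
\newcommand{\bb}{\mathcal B}
\newcommand{\E}{\mathrm E}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{When are stars the best color classes\\ in Kneser graphs?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a union of $t$ intersecting families of $k$-subsets of $[n]$ has at most $\binom nk-\binom{n-t}k$ members whenever $t\le c(n-2k)^2/n$, and that this range is sharp up to the absolute constant $c$. For $2\le t\le k$, the threshold in this problem of Erd\H os is thus $n=2k+\Theta(\sqrt{kt})$, which closes the gap between the bounds of Frankl and F\"uredi and of Ellis and Lifshitz. We also show that the multichromatic numbers of $KG_{n,k}$ jump by at least $c(n-2k)^2/n$ after each multiple of $k$.
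\end{abstract}

\section{Introduction}
Write $[n]=\{1,\ldots,n\}$, and let $\binom Xk$ be the family of $k$-element subsets of $X$. For $n\ge 2k>0$, the vertices of the Kneser graph $KG_{n,k}$ are the members of $\binom{[n]}k$, and two of them are adjacent when they are disjoint. A color class of a proper coloring is therefore an \emph{intersecting} family, one with no two disjoint members. The basic example is the \emph{star} of all $k$-sets containing a given element, its \emph{center}.

Lov\'asz \cite{L} proved Kneser's conjecture that $\chi(KG_{n,k})=n-2k+2$. Bulankina and Kupavskii \cite{BK} showed that the choice number of $KG_{n,k}$ has order $n\log n$ for $2\le k<n^{1/2-\epsilon}$. Their upper bound confines every color to a random star, and their lower bound shows that other color classes cannot do much better. After further work of Inozemtsev and Kupavskii \cite{IK} and Koshelev \cite{Ko}, the order of the choice number is known for all $k\le(1/2-\epsilon)n$.

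Behind these results lies an older question: when are stars the best way to use $t$ colors? Let $\alpha_t(n,k)$ be the largest size of a union of $t$ intersecting subfamilies of $\binom{[n]}k$, that is, the largest number of vertices of $KG_{n,k}$ that can be properly colored with $t$ colors. Erd\H os \cite{E} asked for its value and conjectured that $t$ stars are optimal:
\begin{equation}\label{eqstar}
\alpha_t(n,k)=\binom nk-\binom{n-t}k.
\end{equation}
For $t=1$ this is the Erd\H os--Ko--Rado theorem \cite{EKR}. Frankl and F\"uredi \cite{FF} proved \eqref{eqstar} for $t=2$ and $n>\frac{3+\sqrt5}2k$, and disproved it for $t=2$ and $n=2k+o(\sqrt k)$. Ellis and Lifshitz \cite{EL} proved it for each fixed $t$ and $n\ge 2k+C(t)k^{2/3}$. To our knowledge, the gap between $k^{1/2}$ and $k^{2/3}$ has remained open even for $t=2$.

We find the range of validity of \eqref{eqstar} up to a constant factor, for all $n,k,t$ at once. Only $t\le n-k$ is of interest, since more stars cover everything. The first theorem extends the example of Frankl and F\"uredi. The second is our main result.

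\begin{thm}\label{thmcon}
There is an absolute constant $C$ such that \eqref{eqstar} is false whenever $n\ge 2k>0$ and $\max\{2,\,C(n-2k)^2/n\}\le t\le n-k$.
\end{thm}

\begin{thm}\label{thmmain}
There is an absolute constant $c>0$ such that \eqref{eqstar} is true whenever $n\ge 2k>0$ and $1\le t\le c(n-2k)^2/n$. In this range, the only unions of size $\alpha_t(n,k)$ are the unions of $t$ distinct stars.
\end{thm}

In particular, for $2\le t\le k$, the value of $n$ from which on \eqref{eqstar} holds is $2k+\Theta(\sqrt{kt})$, with absolute implied constants.

For product measures, the analogue of \eqref{eqstar} follows from the Harris--Kleitman correlation inequality \cite{H,Kl}. This is the starting point in \cite{EL}, and we follow that paper in first approximating the families by stars and then removing the errors. A product measure, however, also sees the sets of size less than $k$, about which we know nothing. When $n-2k$ has order $\sqrt k$, these sets have constant probability, while the loss of a non-star may be only of order $k^{-1/2}$. Our main tool is a correlation inequality for a band of consecutive layers (Lemma~\ref{lemband}). Its error is proportional to the variation of just one of the two functions across the band.

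The quantity $(n-2k)^2/n$ also appears for multicolorings. Let $\chi_m(G)$ be the least number of colors needed to give $m$ colors to every vertex of $G$ so that adjacent vertices share none. Stahl \cite{S1} conjectured in 1976 that, for $a\ge 0$ and $1\le b\le k$,
$$\chi_{ak+b}(KG_{n,k})=an+(n-2k)+2b.$$
He proved the upper bound and reduced the conjecture to the case $b=1$. Since $\chi_{ak}(KG_{n,k})=an$, that case predicts a jump of $n-2k+2$ after each multiple of $k$. Lov\'asz's theorem is the case $a=0$. For $a\ge1$ and $k$ linear in $n$, the published lower bounds that we know of \cite{S2,HX} give only a bounded jump.

\begin{thm}\label{thmstahl}
There is an absolute constant $c>0$ such that for all $n\ge 2k>0$ and $a\ge0$ we have $\chi_{ak+1}(KG_{n,k})\ge an+c(n-2k)^2/n$.
\end{thm}

This falls short of Stahl's conjecture, but it gives the conjectured order of the jump whenever $n\ge(2+\epsilon)k$. None of our proofs uses topology. They do not identify the constant in the threshold, even for two colors.

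\begin{prb}
Let $n_0(k)$ be the least integer such that \eqref{eqstar} holds for $t=2$ and all $n\ge n_0(k)$. Does $(n_0(k)-2k)/\sqrt k$ converge, and to what limit?
\end{prb}

\section{Proofs}
\begin{proof}[Proof of Theorem~\ref{thmcon}]
Put $d=n-2k$. If $t\ge d+2$, then Kneser's coloring covers all $k$-sets, whereas $t\le n-k$ stars do not. So let $2\le t\le d+1$. Then $Cd^2/n\le t\le 2d$, and hence $d\le 2n/C$ and $t\le 4n/C$. For large $C$ we get $p:=k/n\in[\frac13,\frac12]$ and
$$\binom{n-t}k\Big/\binom nk=\prod_{u=0}^{t-1}\frac{n-k-u}{n-u}\ge 3^{-t}.$$

Partition $[n]$ into blocks $X_1,\ldots,X_t$ of size at least $n/(2t)$. Let $\ff_i$ be the intersecting family of all $k$-sets $A$ with $|A\cap X_i|>|X_i|/2$. If $A$ is in no $\ff_i$, then the numbers $\lfloor|X_i|/2\rfloor-|A\cap X_i|$ are nonnegative integers with a fixed sum, which is at most $d/2$. The vector $(|A\cap X_i|)_i$ therefore takes at most
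$\binom{\lfloor d/2\rfloor+t-1}{t-1}\le(9d/t)^{t-1}$ values.

A uniformly random $k$-set is obtained by including each element independently with probability $p$ and conditioning on the size. By the usual estimates for binomial probabilities, each value of the vector has probability at most $C_1\sqrt n\,(C_1\sqrt{t/n})^t$, where $C_1$ is absolute. So the proportion of uncovered sets is at most
$$C_1^2\sqrt t\Big(\frac{9C_1d}{\sqrt{nt}}\Big)^{t-1}\le C_1^2\sqrt t\Big(\frac{9C_1}{\sqrt C}\Big)^{t-1}.$$
For large $C$, this is less than $3^{-t}$ for every $t\ge2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmmain}}
For a function $G$ on $2^X$, let $\mu_j(G)$ be its average over $\binom Xj$. We identify families with their indicator functions. We call $G$ \emph{decreasing} if $A\subset B$ implies $G(A)\ge G(B)$. In that case $\mu_j(G)$ is nonincreasing in $j$. A \emph{$p$-random} subset contains each element independently with probability $p$.

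We use the following three classical facts.
\begin{itemize}
\item (Erd\H os--Ko--Rado \cite{EKR}) If $\ff\subset 2^{[n]}$ is intersecting and $j\le n/2$, then $\mu_j(\ff)\le j/n$.
\item (Kruskal--Katona, in Lov\'asz's form \cite{L2}) If a family closed under taking subsets has exactly $\binom xj$ members of size $j$, with $x\ge j$ real, then it has at least $\binom xi$ members of each size $i\le j$.
\item (Harris \cite{H}) For nonnegative decreasing functions of a $p$-random set, the expectation of the product is at least the product of the expectations.
\end{itemize}
We also need the stability theorem of Das and Tran.

\begin{thm}[\cite{DT}]\label{thmdt}
There is an absolute constant $C_0\ge1$ such that, for $n>2j$ and any intersecting $\ff\subset\binom{[n]}j$, some star $\mathcal S\subset\binom{[n]}j$ satisfies
$$\mu_j(\ff\triangle\mathcal S)\le C_0\,\frac n{n-2j}\Big(\frac jn-\mu_j(\ff)\Big).$$
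\end{thm}
This is the case of one star and no disjoint pairs of their removal lemma. They assume that the right side is at most a small constant times $j/n$. Otherwise the inequality is trivial after enlarging $C_0$.

Our first lemma is a version of Harris's inequality in which one function is only nearly decreasing.

\begin{lem}\label{lemnear}
Let $|X|\le n$, and let $\xi$ be a $p$-random subset of $X$ with $\frac13\le p\le\frac12$. Let $\Phi:2^X\to[0,1]$ be decreasing. Let $\Gamma,\omega:2^X\to[0,\infty)$ satisfy $\Gamma(A)-\Gamma(A\setminus\{v\})\le\omega(A)$ whenever $v\in A$. Then
$$\Cov(\Phi(\xi),\Gamma(\xi))\ge-2\sqrt n\,\E\,\omega(\xi).$$
\end{lem}
\begin{proof}
Reveal whether each element belongs to $\xi$, in a uniformly random order. Let $H$ be the history at the moment when $u$ elements are unrevealed. For an unrevealed $v$, put
$$\phi_v=\E[\Phi\mid H,v\in\xi]-\E[\Phi\mid H,v\notin\xi],$$
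and define $\gamma_v$ in the same way from $\Gamma$. By orthogonality of martingale increments,
$$\Cov(\Phi,\Gamma)=\sum_{u=1}^{|X|}\E\Big[\frac{p(1-p)}u\sum_v\phi_v\gamma_v\Big].$$
We have $\phi_v\le0$ and $\gamma_v\le\E[\omega\mid H,v\in\xi]\le\E[\omega\mid H]/p$. Bessel's inequality gives $p(1-p)\sum_v\phi_v^2\le\operatorname{Var}(\Phi\mid H)\le\frac14$, and thus $\frac1u\sum_v|\phi_v|\le(4p(1-p)u)^{-1/2}$. Hence the $u$-th term is at least $-\E\,\omega/\sqrt u$. Summing over $u$ proves the lemma.
\end{proof}

Let $G$ be decreasing. Write $G(A;j)$ for the average of $G$ over the $j$-sets that contain $A$ or are contained in $A$. This is the expectation of $G$ on the first $j$ elements of a random ordering of $X$ that lists $A$ first. In particular, it is nonincreasing in $j$. Moreover,
\begin{equation}\label{eqchain}
G(A;j+1)\le G(A\setminus\{v\};j)\qquad\text{for }v\in A.
\end{equation}
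To see this, take a random ordering that lists $A\setminus\{v\}$ first, and move $v$ to a random one of the first $|A|$ positions. The result is a random ordering that lists $A$ first, and its first $j+1$ elements include the first $j$ elements of the old ordering.

Now fix an integer $L\ge\sqrt n$ and put $\eta=16e^{-L^2/n}$. Suppose that $|X|\le n$, that $m\ge2L$ is an integer, and that $p=m/|X|$ lies in $[\frac13,\frac12]$. The \emph{band} around $m$ is the interval $[m-2L,m+2L]$. Let $\xi$ be a $p$-random subset of $X$, let $\beta$ be the probability that $|\xi|$ lies in the band, and let $\nu_m$ be the law of $\xi$ conditioned on this event. We write $\nu_m(G)$ for the mean of $G$ under $\nu_m$, and put
$$\osc(G)=\mu_{m-2L}(G)-\mu_{m+2L}(G).$$
By Hoeffding's inequality, $\eta_0:=\Pr[\,||\xi|-m|\ge L\,]\le2e^{-2L^2/n}$. Thus $8\eta_0\le\eta$ and $\sqrt{\eta_0}\le\eta$, and both $\beta$ and $\nu_m(|A|\le m+L)$ are at least $\frac12$.

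\begin{lem}\label{lemband}
For any decreasing $G_1,\ldots,G_t:2^X\to[0,1]$,
$$\nu_m\Big(\prod_{i=1}^tG_i\Big)\ge\prod_{i=1}^t\nu_m(G_i)-\eta\sum_{i=2}^t\osc(G_i).$$
\end{lem}
\begin{proof}
By induction, it suffices to prove $\nu_m(FG)\ge\nu_m(F)\nu_m(G)-\eta\osc(G)$ for decreasing $F,G:2^X\to[0,1]$. Put $\rho=\osc(G)$ and $g=\nu_m(G)$. By the pigeonhole principle, there are $j_1\in[m-2L,m-L)$ and $j_2\in[m+L,m+2L)$ such that $\mu_j(G)-\mu_{j+1}(G)\le\rho/L$ for $j=j_1,j_2$.

We replace $F$ and $G$ by functions that depend only on their values in the band. Let $\Phi$ be equal to $1$ below the band, to $F$ in the band, and to $0$ above it. Then $\Phi$ is decreasing. Let $\Gamma(A)=G(A;j)$, where $j$ is the point of $[j_1,j_2]$ nearest to $|A|$. By \eqref{eqchain}, the hypothesis of Lemma~\ref{lemnear} holds with
$$\omega(A)=\begin{cases}
G(A;j_1)-G(A;j_1+1),&|A|\le j_1,\\
0,&j_1<|A|\le j_2,\\
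G(A;j_2)-G(A;j_2+1),&|A|>j_2.
\end{cases}$$
Since $\E\,\omega(\xi)\le\eta_0\rho/L$ and $L\ge\sqrt n$, we get $\Cov(\Phi,\Gamma)\ge-2\eta_0\rho$.

On each layer of the band, $\Gamma-G$ has constant sign and its mean has absolute value at most $\rho$. It vanishes on the layers $j$ with $|j-m|<L$. On each layer outside the band, $\Phi$ is constant and $|\mu_j(\Gamma)-g|\le\rho$. It follows that
$$\big|\E[\Phi\cdot(\Gamma-g)]-\beta\big(\nu_m(FG)-\nu_m(F)g\big)\big|\le\eta_0\rho.$$
The same estimate with $1$ in place of $\Phi$ and $F$ gives $|\E\,\Gamma-g|\le\eta_0\rho$. Finally,
$$\E[\Phi\cdot(\Gamma-g)]=\Cov(\Phi,\Gamma)+\E\,\Phi\cdot(\E\,\Gamma-g)\ge-3\eta_0\rho.$$
Hence $\nu_m(FG)-\nu_m(F)g\ge-4\eta_0\rho/\beta\ge-\eta\rho$.
\end{proof}

We shall twice apply the lemma after shifting all functions but one. For decreasing $G$, put $G^+(A)=G(A;\min\{|A|+3L,|X|\})$. Then $G^+\le G$, and $G^+$ is decreasing by \eqref{eqchain}. Also, $\mu_j(G^+)=\mu_{j+3L}(G)$ for $j+3L\le|X|$. The error in Lemma~\ref{lemband} then involves only the layers from $m+L$ upwards, while most of the measure lies below that layer.

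\begin{proof}[Proof of Theorem~\ref{thmmain}]
Put $L=\lceil K\sqrt{nt}\,\rceil$, so that $\eta\le16e^{-K^2t}$. We take the absolute constant $K\ge1$ so large that, for every $t\ge1$,
\begin{equation}\label{eqeta}
4C_0t^2\,12^t\eta<3^{-25}.
\end{equation}
With $c=(200K)^{-2}$, the hypothesis gives $n-2k\ge100L$. Consequently $n\ge10^4$ and $t\le L^2/n\le L/100$. Put $h=\lfloor n/2\rfloor$, and note that $h-16L\ge\max\{k,n/3\}$.

Let $\ff_1,\ldots,\ff_t\subset\binom{[n]}k$ be intersecting families that leave at most $\binom{n-t}k$ of the $k$-sets uncovered. It suffices to show that each $\ff_i$ is contained in a star. Indeed, the union then has the required size only if it is the full union of $t$ distinct stars.

Let $\uu_i$ be the intersecting family of all subsets of $[n]$ that contain a member of $\ff_i$. Let $G_i$ be the indicator function of its complement, and let $\dd$ be the family of sets that lie in no $\uu_i$. Thus $\prod_iG_i$ is the indicator function of $\dd$. By the Kruskal--Katona and Erd\H os--Ko--Rado theorems,
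\begin{equation}\label{eqbasic}
\Big|\dd\cap\binom{[n]}j\Big|\le\binom{n-t}j\quad\text{and}\quad\mu_j(G_i)\ge1-\frac jn\ge\frac12\qquad\text{for }k\le j\le h.
\end{equation}

\medskip
\emph{Step 1: the families are large.} Put $\sigma=\max_i\mu_{h-13L}(G_i)-\frac12\ge0$, and assume that the maximum is attained at $i=1$. We use the band around $m=h-14L$. By \eqref{eqbasic} and monotonicity,
$$\nu_m(G_1)\ge\frac{1+\sigma}2,\qquad\nu_m(G_i^+)\ge\frac12,\qquad\osc(G_i^+)\le\sigma.$$
Lemma~\ref{lemband}, applied to $G_1,G_2^+,\ldots,G_t^+$, and \eqref{eqeta} give
$$\nu_m(\dd)\ge2^{-t}(1+\sigma)-t\eta\sigma\ge2^{-t}(1+\sigma/2).$$
On the other hand, for $j$ in the band, \eqref{eqbasic} gives
$$\mu_j(\dd)\le(1-j/n)^t\le2^{-t}(1+34L/n)^t\le2^{-t}(1+34\cdot2^tL/n).$$
Therefore $\sigma\le68\cdot2^tL/n$.

\medskip
\emph{Step 2: the families are close to distinct stars.} We now use the band $[h-13L,h-9L]$ around $m=h-11L$, with $p=m/n$. On this band $\osc(G_i)\le\sigma$ for all $i$.

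Suppose that $\varphi:\{0,\ldots,n\}\to\mathbb R$ changes by at most $\lambda$ at each step, and regard it as a function of the size of a set. Outside the band we have $|\varphi(j)-\nu_m(\varphi)|\le2\lambda|j-m|$. By the Cauchy--Schwarz inequality,
$$|\E\,\varphi(|\xi|)-\nu_m(\varphi)|\le\lambda\sqrt{n\eta_0}\le\lambda\eta L.$$
Taking $\varphi(j)=\binom{n-t}j/\binom nj$ and $\lambda=t/n$, we obtain from \eqref{eqbasic} that
$$\nu_m(\dd)\le(1-p)^t+t\eta L/n.$$
Taking $\varphi(j)=1-j/n$, we see that its mean $z=\nu_m(\varphi)\ge\frac12$ satisfies $z^t\ge(1-p)^t-t\eta L/n$.

Put $\delta_i(j)=j/n-\mu_j(\uu_i)\ge0$, so that $\nu_m(G_i)=z+\nu_m(\delta_i)$. By Lemma~\ref{lemband},
$$\nu_m(\dd)\ge z^t+2^{-t}\sum_i\nu_m(\delta_i)-t\eta\sigma.$$
Comparing the two bounds and using Step 1, we find a layer $j_0$ in the band with $\sum_i\delta_i(j_0)\le70t4^t\eta L/n$. Since $n-2j_0\ge18L$, Theorem~\ref{thmdt} provides centers $c_1,\ldots,c_t$ such that, on the layer $j_0$, the family $\uu_i$ differs from the star at $c_i$ on a proportion at most
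$$\epsilon:=4C_0t4^t\eta$$
of all sets.

The proportion of $j_0$-sets that meet a given $t$-set in exactly one prescribed element is $\binom{n-t}{j_0-1}/\binom n{j_0}\ge3^{-t}$. If two centers coincided, we would have
$$\mu_{j_0}(\dd)\ge\binom{n-t}{j_0}\Big/\binom n{j_0}+3^{-t}-t\epsilon,$$
contradicting \eqref{eqbasic} and \eqref{eqeta}. So $T=\{c_1,\ldots,c_t\}$ has $t$ elements.

Put $Y=[n]\setminus T$ and $n'=n-t$. For $Z\subset T$ and $y\subset Y$, let $G_i^Z(y)=G_i(y\cup Z)$. This is decreasing in both $y$ and $Z$. We have $\mu_{j_0-1}(G_i^{\{c_i\}})\le3^t\epsilon$, so by \eqref{eqeta} and monotonicity,
\begin{equation}\label{eqsmall}
\mu_j(G_i^Z)<3^{-25}\qquad\text{whenever }c_i\in Z\text{ and }j\ge h-9L.
\end{equation}

\medskip
\emph{Step 3: the families are contained in stars.} From now on the ground set is $Y$, and we use the band $[h-10L,h-6L]$ around $m=h-8L$. Here $p=m/n'$ satisfies $p\ge\frac13$ and $0\le1-2p\le18L/n$. Let $Z$ be a $p$-random subset of $T$, and put
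$$M_i(j)=\E[\mu_j(G_i^Z)\mid c_i\in Z],\qquad B_i(j)=\E[1-\mu_j(G_i^Z)\mid c_i\notin Z].$$
Thus $M_i$ measures the part of the star that $\uu_i$ misses, and $B_i$ measures the part of $\uu_i$ outside the star. The function $M_i$ is nonincreasing and $B_i$ is nondecreasing. Put $\Delta_i=M_i-B_i$. We claim that
\begin{equation}\label{eqgrowth}
M_i(j)\ge(1+125L/n)B_i(j)\qquad\text{for }h-7L\le j\le h-3L.
\end{equation}

Let $j'=n'-j$, so that $j'-j\ge5L$. Since $p\le\frac12$, the two conditional laws of $Z$ can be realized by disjoint random sets $Z'\ni c_i$ and $Z''\not\ni c_i$. If $y\cup Z''\in\uu_i$, then $(Y\setminus y)\cup Z'\notin\uu_i$. Hence $B_i(j)\le M_i(j')$.

It remains to compare $M_i(j')$ with $M_i(j)$. Fix $Z\ni c_i$ with $\mu_{j'}(G_i^Z)>0$, and write $\mu_{j'}(G_i^Z)=\binom x{j'}/\binom{n'}{j'}$ with $x\ge j'$. By the Kruskal--Katona theorem, $\mu_j(G_i^Z)\ge\binom xj/\binom{n'}j$. Since $\binom{n'-25}j/\binom{n'}j\ge3^{-25}$, inequality \eqref{eqsmall} forces $x\le n'-25$. Therefore
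$$\frac{\mu_j(G_i^Z)}{\mu_{j'}(G_i^Z)}\ge\prod_{u=j}^{j'-1}\frac{n'-u}{x-u}\ge\Big(1+\frac{25}n\Big)^{5L}\ge1+\frac{125L}n.$$
Averaging over $Z$ proves \eqref{eqgrowth}.

For $j$ in the same range, \eqref{eqgrowth} implies
\begin{equation}\label{eqM}
0\le M_i(j)\le\frac nL\Delta_i(j)
\end{equation}
and
\begin{equation}\label{eqgain}
\E\,\mu_j(G_i^Z)=1-p+p\Delta_i(j)-(1-2p)B_i(j)\ge1-p+\frac16\Delta_i(j).
\end{equation}
Put $\tau=\max_i\Delta_i(h-7L)\ge0$, and renumber so that the maximum is attained at $i=1$. We show that $\tau=0$ by estimating from both sides the probability
$$W=\E\,\nu_m\Big(\prod_iG_i^Z\Big)$$
that $y\cup Z\in\dd$, where $y$ has law $\nu_m$ and is independent of $Z$.

For the lower bound, \eqref{eqgain} and monotonicity give
$$\E\,\nu_m(G_1^Z)\ge1-p+\frac\tau{12},\qquad\E\,\nu_m\big((G_i^Z)^+\big)\ge1-p.$$
We also have
$$\E\osc\big((G_i^Z)^+\big)\le\Delta_i(h-7L)-\Delta_i(h-3L)\le\tau.$$
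For each fixed $Z$, apply Lemma~\ref{lemband} to $G_1^Z,(G_2^Z)^+,\ldots,(G_t^Z)^+$. The resulting means are decreasing functions of $Z$, so Harris's inequality on $T$ yields
\begin{equation}\label{eqlow}
W\ge(1-p)^t+\frac{2^{-t}\tau}{12}-t\eta\tau.
\end{equation}

For the upper bound, note that any given $j$-subset of $[n]$ occurs as $y\cup Z$ with probability at most $p^j(1-p)^{n-j}/\beta$. By \eqref{eqbasic}, the members of $\dd$ whose size lies in the band contribute to $W$ at most
$$\frac1\beta\sum_{|j-m|\le2L}\binom{n'}jp^j(1-p)^{n-j}=(1-p)^t.$$
Every other contribution has $|y\cup Z|>m+2L$. In that case $Z$ contains some $c_i$, and $|y|$ is one of the top $t$ layers of the band. Binomial probabilities decrease beyond the mode $m$, and $t\le L/2$. So each of these layers has $\nu_m$-measure at most $2\eta_0/(\beta L)\le\eta/L$. On each of them $M_i\le n\tau/L$, by \eqref{eqM} and monotonicity. Summing over $i$ and over the $t$ layers, and using $nt\le L^2$, we get
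$$W\le(1-p)^t+t^2\cdot\frac\eta L\cdot\frac{n\tau}L\le(1-p)^t+t\eta\tau.$$
Together with \eqref{eqlow} and \eqref{eqeta}, this forces $\tau=0$.

By \eqref{eqM}, we now have $M_i(h-7L)=0$ for every $i$. Suppose that some $A\in\ff_i$ avoids $c_i$. Choose $y\subset Y\setminus A$ of size $h-7L$, which is possible because $n'-k\ge h-7L$. Then $y\cup\{c_i\}$ is disjoint from $A$, so it is not in $\uu_i$. This gives $M_i(h-7L)>0$, a contradiction. Hence each $\ff_i$ is contained in the star at $c_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmstahl}}
We need an estimate for the cost of leaving a family by deleting elements.

\begin{lem}\label{lemdel}
Let $\bb\subset2^{[n]}$ be closed under taking supersets, and let $\mu_j(\bb)\le\frac12$, where $0<j<n$. Let $g(A)$ be the least number of elements whose deletion from $A$ gives a set outside $\bb$. Then
$$\mu_j(g)\le2n\big(\mu_{j+1}(\bb)-\mu_j(\bb)\big).$$
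\end{lem}
\begin{proof}
Let $A$ be a uniformly random $j$-set. Since $g$ vanishes outside $\bb$, we have $\Cov(1_\bb,g)=(1-\mu_j(\bb))\mu_j(g)\ge\mu_j(g)/2$. Reveal $A$ in a random order. Let $v$ be the next element, and let $\pi$ be the conditional probability that $v\in A$. This step contributes $\E[\pi(1-\pi)\phi\gamma]$ to the covariance, where $\phi$ and $\gamma$ are the differences of conditional means of $1_\bb$ and $g$, as in Lemma~\ref{lemnear}.

The conditional laws given $v\in A$ and given $v\notin A$ are coupled by swapping $v$ with a random unrevealed element outside $A$. A swap changes $g$ by at most $1$, so $|\gamma|\le1$. Let $w$ be a uniformly random unrevealed element other than $v$. Given the history, the event $\{v\in A,\ w\notin A\}$ has probability at least $\pi(1-\pi)$. So the contribution of the step is at most the probability that this event occurs and exactly one of $A$ and $A\cup\{w\}\setminus\{v\}$ lies in $\bb$.

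Unconditionally, $(v,w)$ is a uniformly random pair of distinct elements, independent of $A$. The event $\{v\in A,\ w\notin A\}$ has probability at most $\frac12$. Given this event, the swap changes membership in $\bb$ only if $A\cup\{w\}$ lies in $\bb$ and one of the two $j$-sets does not. This has probability at most $2(\mu_{j+1}(\bb)-\mu_j(\bb))$. Summing over the at most $n$ steps proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmstahl}]
If $n>6k$, split $[n]$ into parts with sizes between $3k$ and $6k$. The $k$-subsets of different parts receive disjoint sets of colors. So the theorem for the parts implies it for $[n]$, with $c/9$ in place of $c$. We may thus assume that $p:=k/n\ge\frac16$.

Put $d=n-2k$. Suppose that $an+t$ intersecting families $\ff_i$ cover every $k$-set exactly $ak+1$ times, and that $t\le cd^2/n$ with $c$ small. All implied constants below are absolute. The numbers $\delta_i=p-\mu_k(\ff_i)$ are nonnegative and have sum $tp-1\le t$. In particular $t\ge2$, so $d$ is large.

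Choose a center $c_i$ for each $\ff_i$ by Theorem~\ref{thmdt}. Let $M_i$ be the proportion of the $k$-sets containing $c_i$ that are not in $\ff_i$. Let $B_i$ be the proportion of the $k$-sets avoiding $c_i$ that are in $\ff_i$. Then $M_i=O(\delta_in/d)$ and $\delta_i=(1-p)(M_i-B_i)-\frac dnM_i$. Therefore
\begin{equation}\label{eqsums}
\sum_iM_i=O(tn/d)=O(cd),\qquad\sum_i(M_i-B_i)=O(t).
\end{equation}

Let $\bb_i$ be the family of all $A\subset[n]$ such that $A\setminus\{c_i\}$ contains a member of $\ff_i$. It is intersecting and closed under taking supersets. Moreover,
\begin{equation}\label{eqsand}
B_i\le\mu_j(\bb_i)\le M_i\qquad\text{for }k<j\le n-k.
\end{equation}
For the first inequality, take a random $j$-set $A$ and a random $k$-subset of $A\setminus\{c_i\}$. For the second, take instead $c_i$ together with a random $(k-1)$-subset of $[n]\setminus(A\cup\{c_i\})$. This is a uniformly random member of the star, and it is not in $\ff_i$ when $A\in\bb_i$.

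By \eqref{eqsums} and \eqref{eqsand}, some $j$ with $k+d/4\le j<n/2$ satisfies
$$\sum_i\big(\mu_{j+1}(\bb_i)-\mu_j(\bb_i)\big)=O(t/d).$$
By Lemma~\ref{lemdel}, some $j$-set can be taken out of all the $\bb_i$ by deleting $O(tn/d)=O(cd)$ elements. For small $c$, this leaves a set $S$ with $|S|\ge k+d/8$ that lies in no $\bb_i$.

Let $n_v$ be the number of colors with center $v$, and call $v$ \emph{heavy} if $n_v>a$. A $k$-subset of $S$ receives only colors whose centers it contains. Since it receives $ak+1$ colors, it contains a heavy element. Hence there is a set $Z$ of $z=\lceil d/8\rceil\ge t$ heavy elements.

Let $A$ be a uniformly random $k$-subset of $[n]\setminus Z$. It has at most $\sum_{v\in A}n_v+|\{i:A\in\bb_i\}|$ colors. We can generate $A$ as a subset of a uniformly random $(k+z)$-subset of $[n]$, so $\Pr[A\in\bb_i]\le M_i$ by \eqref{eqsand}. Taking expectations and using \eqref{eqsums},
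$$ak+1\le\frac k{n-z}\big(an+t-(a+1)z\big)+O(cd)\le ak-\frac{z-t}6+O(cd).$$
Since $z\ge d/8$ and $t\le cd$, this is false for small $c$.
\end{proof}

\end{document}
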